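\documentclass[reqno]{amsart}

\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{thm}[de]{Theorem}
\newtheorem{thmintro}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\germ}[1]{\langle #1 \rangle}
\newcommand{\Exterior}{{\textstyle\bigwedge}}
\DeclareMathOperator{\colim}{colim}

\title{Thin homotopy and the surface signature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
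Kapranov asked whether the surface signature determines a smooth surface up to
translation and thin homotopy, and Bischoff and Lee proved that it does for
piecewise linear surfaces.
We show that the answer is no in general, and yes for piecewise real analytic surfaces.
The counterexample is a closed surface in $\R^3$ which no continuous invariant
can tell from a constant surface.
We detect it by a count of germs, expressed using forms at a point, in the sense of Christensen and Wu,
on a higher-dimensional version of the spaghetti diffeology.
Both results have analogs for membranes of every dimension $k \geq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homotopy of paths is thin if it sweeps out no area, and a homotopy of surfaces
is thin if it sweeps out no volume and is thin along the boundary.
Parallel transport does not change under such homotopies, and so thin homotopy
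classes are the basic objects of the holonomy approach to gauge theory~\cite{Ba,CP}
and to higher gauge theory~\cite{BS,MP,SW}.
One would like to know whether holonomy sees everything about a thin homotopy class.
In this paper, we answer this question for surfaces.

For paths in $\R^n$, a single connection is enough.
The holonomy of the universal translation invariant connection is the
\emph{signature}, the series of all iterated integrals of the path.
Chen~\cite{Ch} proved that it determines a piecewise regular path up to translation,
reparametrization and retracing.
Hambly and Lyons~\cite{HL} extended this to paths of bounded variation, and
Tlas~\cite{T} related holonomy to homotopies of rank one for $C^1$ paths.

In~\cite{Ka}, Kapranov constructed a universal translation invariant higher connection,
whose holonomy is defined on membranes of all dimensions.
In dimension two this holonomy is now called the \emph{surface signature},
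and it has been developed further in~\cite{CDET,L}.
Kapranov asked whether Chen's theorem has an analog:
\emph{does the signature determine a smooth surface up to translation and thin homotopy?}
The strongest result that we know of is due to Bischoff and Lee~\cite{BL},
who gave a positive answer for piecewise linear surfaces.

We show that the answer is negative, and that no other holonomy can do better.
A $k$-membrane is a smooth map $[0,1]^k \to \R^n$, and it is closed if it
vanishes near the boundary.

\begin{thmintro}\label{th:smooth}
Let $n > k \geq 2$.
There is a closed $k$-membrane in $\R^n$ which is not thinly null-homotopic, but
which is a limit in the $C^\infty$ topology of closed membranes that are.
In fact, there is a continuum of such membranes whose thin homotopy classes are
linearly independent over $\Z$.

For $k = 2$, these surfaces have the same signature as the constant surface,
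and they have trivial holonomy for every smooth $2$-connection.
\end{thmintro}

The condition $n > k$ is needed, since otherwise every closed membrane can be thinly
contracted by scaling.
The examples rely on bump functions, and we prove that this cannot be avoided,
by extending the theorem of Bischoff and Lee from piecewise linear to piecewise
analytic surfaces (Definition~\ref{de:pa}).

\begin{thmintro}\label{th:analytic}
Two piecewise analytic surfaces in $\R^n$ have the same signature if and only if one
is thinly homotopic to a translate of the other.

For any $k \geq 2$, two piecewise analytic $k$-membranes with thinly homotopic
boundaries are thinly homotopic if and only if every polynomial $k$-form has the same
integral over both.
\end{thmintro}

To prove Theorem~\ref{th:smooth}, we need an invariant of thin homotopy which is
not continuous.
We express it in the language of Christensen and Wu~\cite{CW}.
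For a diffeological space $X$, they define a bundle $T^k X$ as the colimit of
the bundles $\Exterior^k TU$ over the plots $U \to X$, and they point out that a
functional on one fibre can carry information that no differential form carries.
Their example is the plane with the spaghetti diffeology, where different lines
through a point have linearly independent tangent vectors.
We apply their definition to $\R^n$ with the diffeology whose plots are the smooth maps of
rank at most $k$, so that thin homotopies are plots.
Here the forms at a point distinguish the \emph{germs} of $k$-dimensional submanifolds.
Counting the sheets of a membrane by their germs, at almost every point,
turns out to give an invariant.

The example is then easy to describe.
If $u$ and $v$ are smooth functions with $uv = 0$, then the graphs of $u + v$ and $0$
together cover the same points, with the same multiplicities, as the graphs of $u$ and $v$.
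So integration cannot distinguish the two pairs.
But the four germs are different at every point of $\Supp(u) \cap \Supp(v)$,
and this set can have positive measure.

\medskip

The paper is organized as follows.
Section~\ref{se:background} reviews thin homotopy, the signature and forms at a point.
In Section~\ref{se:chains}, we reduce thin homotopy to a question about singular chains.
This reduction is used for both theorems.
Section~\ref{se:germs} constructs the new invariant, and
Section~\ref{se:four} uses it to prove Theorem~\ref{th:smooth}.
Section~\ref{se:analytic} contains the proof of Theorem~\ref{th:analytic}.

\section{Background}\label{se:background}

\subsection{Membranes and thin homotopy}\label{ss:membranes}

Write $I = [0,1]$.
A map defined on a compact convex polytope is called smooth if it extends smoothly
to the affine span of the polytope, and analytic if it extends real analytically
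to a neighbourhood of the polytope in this span.
It has \textbf{rank $\leq r$} if its derivative has rank at most $r$ at every point
of its domain.

\begin{de}\label{de:thin}
A \textbf{$k$-membrane} in $\R^n$ is a smooth map $X : I^k \to \R^n$.
It is called a \textbf{path} if $k = 1$ and a \textbf{surface} if $k = 2$.
It is \textbf{closed} if it is zero in a neighbourhood of $\partial I^k$.

A \textbf{thin homotopy} from $X$ to $Y$ is a smooth map $H : I^k \times I \to \R^n$
with $H(-,0) = X$ and $H(-,1) = Y$ such that $H|_{E \times I}$ has rank $\leq \dim E$
for every face $E$ of $I^k$, including $I^k$ itself.

We say that $X$ and $Y$ have \textbf{thinly homotopic boundaries} if there is a map
$h : \partial I^k \times I \to \R^n$ whose restriction to $E \times I$ is a thin
homotopy from $X|_E$ to $Y|_E$ for each facet $E$.
\end{de}

Thin homotopies can be concatenated after reparametrizing time, so this is an
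equivalence relation.
If $\psi : I^k \to I^k$ is smooth and takes each face into itself, then
\begin{equation}\label{eq:reparam}
  (x,t) \longmapsto X\big((1-t)x + t\psi(x)\big)
\end{equation}
is a thin homotopy from $X$ to $X \circ \psi$.
The classes of paths form a groupoid, in which a path is the product of its
restrictions to consecutive subintervals.
The classes of closed $k$-membranes form a group under concatenation in the first
variable, which is abelian for $k \geq 2$.

\begin{rem}\label{rem:conventions}
Membranes and homotopies are often required to be constant on certain facets
(so that surfaces are bigons), or to have sitting instants, i.e., to be independent
of the normal coordinate near each facet.
Our results hold with these conventions too.
Extra conditions on homotopies can only help when showing that none exists.
In the other direction, the homotopies that we construct are constant on $E \times I$
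whenever the given boundary homotopy is (Theorem~\ref{thm:hurewicz}).
Sitting instants are obtained by precomposing with $\theta \times \cdots \times \theta$,
where $\theta : I \to I$ is $0$ near $0$ and $1$ near $1$, and using~\eqref{eq:reparam}.
\end{rem}

\begin{de}\label{de:pa}
A membrane $X$ is \textbf{piecewise analytic} if $X = F \circ \phi$, where
$F : I^k \to \R^n$ is analytic on each closed simplex of some linear triangulation of $I^k$,
and $\phi : I^k \to I^k$ is a smooth map taking each closed simplex into itself.
\end{de}

The role of $\phi$ is to make the composite smooth.
Given the triangulation, one choice works for every $F$.
Take a smooth partition of unity $\{\rho_v\}$ on $I^k$, indexed by the vertices, with
$\Supp(\rho_v)$ contained in the open star of $v$, and set
\begin{equation}\label{eq:flatten}
  \phi(x) = \sum_v \rho_v(x) \, v .
\end{equation}
If $x$ lies in the open simplex $\tau$, then only the vertices of $\tau$ contribute
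near $x$, so $\phi$ sends a whole neighbourhood of $x$ into $\bar\tau$.
Hence $F \circ \phi$ is smooth whenever $F$ is smooth on each closed simplex.
In particular, piecewise linear surfaces are covered by Definition~\ref{de:pa}.

\subsection{The surface signature}\label{ss:signature}

We recall what we need about surface holonomy, and refer to~\cite{BS,MP,SW} for details.
Let $\delta : \fh \to \fg$ be the crossed module of Lie algebras associated to a
crossed module of Lie groups.
A \textbf{$2$-connection} on $\R^n$ is a pair of forms $\alpha \in \Omega^1(\R^n, \fg)$
and $\beta \in \Omega^2(\R^n, \fh)$ with $\delta\beta = d\alpha + \frac12[\alpha,\alpha]$.
The holonomy of a surface $X$ is the value at $t = 1$ of the path which starts at
the identity of the group of $\fh$ and has logarithmic derivative
\begin{equation}\label{eq:holonomy}
  \int_0^1 g(s,t) \cdot \beta(\partial_s X, \partial_t X) \, ds .
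\end{equation}
Here $g(s,t)$ is the parallel transport of $\alpha$ along the image of a standard path
in $I^2$ joining $(0,0)$ to $(s,t)$.
Signs and orders of multiplication vary between sources, and will not matter.
Holonomy is invariant under thin homotopy.
Since solutions of differential equations depend continuously on their coefficients,
it is also continuous in $X$ for the $C^1$ topology.

The \textbf{signature} of $X$ consists of the holonomies of $X$ and of its edges for
Kapranov's universal translation invariant $2$-connection, which takes values in a free
pronilpotent crossed module; see~\cite{Ka,BL,L}.
By universality, two surfaces have the same signature exactly when they, and their
corresponding edges, have the same holonomy for every $2$-connection with constant
coefficients for which $\fg \ltimes \fh$ is finite-dimensional and nilpotent.
For the edges, this is equality of Chen's path signatures.

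The following fact is known (see~\cite{Ka,BL} for closed surfaces), but we include a proof.

\begin{lem}\label{lem:moments}
If $X$ and $Y$ are surfaces with the same signature and $X(0,0) = Y(0,0) = 0$,
then $\int_X \omega = \int_Y \omega$ for every polynomial $2$-form $\omega$.
\end{lem}

\begin{proof}
Let $\fg = \R^n$ act by directional derivatives on the space $\fh$ of polynomials of
degree at most $d$, with both Lie algebras abelian and $\delta = 0$.
Take $\alpha$ to be the identity of $\R^n$ and $\beta = p \, dx_i \wedge dx_j$ for a
fixed $p \in \fh$.
This is a nilpotent $2$-connection with constant coefficients.
Parallel transport from $0$ to $x$ acts on $\fh$ as translation by $\pm x$.
So by~\eqref{eq:holonomy}, the holonomy of $X$ is a polynomial whose value at the origin
is $\pm \int_X p(\pm x) \, dx_i \wedge dx_j$.
As $d$, $p$, $i$ and $j$ are arbitrary, the claim follows.
\end{proof}

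\subsection{Forms at a point}\label{ss:pointwise}

A diffeology on a set $X$ is a collection of maps from open subsets of Euclidean spaces
to $X$, called plots, which contains the constant maps, is closed under precomposition
with smooth maps, and is defined by a local condition~\cite{I}.
Following~\cite[Section~4.1]{CW}, for $x \in X$ we set
\[
  T^k_x(X) = \colim \, \Exterior^k T_0(U) ,
\]
where the colimit of vector spaces is over the pointed plots $p : (U,0) \to (X,x)$ and the
pointed smooth maps over $X$ between them.
A linear functional $\omega$ on $T^k_x(X)$ will be called a \textbf{$k$-form at $x$}.
It amounts to a family $\omega_p \in \Exterior^k T_0^*(U)$ such that
$\omega_{q \circ f} = f^* \omega_q$.
(In~\cite{CW}, the fibre also carries a diffeology, which we will not need.)
A differential form on $X$ is a family of forms on the domains of all plots, compatible
with pullback, and so it has a value at each point.
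It is shown in~\cite[Example~6.4]{CW} that a form at a point need not be such a value.

We write $\R^n_{(k)}$ for $\R^n$ with the diffeology whose plots are the smooth maps of
rank $\leq k$.
The space $\R^2_{(1)}$ is a close relative of the spaghetti plane of~\cite[Section~6]{CW}.

\section{Thin chains}\label{se:chains}

In this section, we attach to each membrane an element of an abelian group $\Theta_k(\R^n)$,
and show that for $k \geq 2$ this element and the boundary determine the thin homotopy class.

\subsection{The group of thin chains}\label{ss:Theta}

All chains are finite integer combinations of smooth singular simplices $\Delta^j \to \R^n$.
A chain is said to have rank $\leq r$, or to be affine or analytic, if all of its
simplices have that property.
The \textbf{current} of a $k$-chain $c$ is the functional $\omega \mapsto \int_c \omega$
on smooth $k$-forms.
By the Weierstrass theorem, it is determined by its values on polynomial forms.

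\begin{de}
For a $k$-chain $c$, write $c \approx 0$ if $c = a + \partial b$, where $a$ is a $k$-chain
of rank $\leq k-1$ and $b$ is a $(k+1)$-chain of rank $\leq k$.
The group $\Theta_k(\R^n)$ of \textbf{thin $k$-chains} is the group of $k$-chains
modulo those with $c \approx 0$.
\end{de}

For $k = 0$, the relation $c \approx 0$ just means that $c = 0$.
Smooth maps $\R^m \to \R^n$ preserve the relation $\approx$.
By Stokes' theorem, the current of a chain depends only on its class in $\Theta_k(\R^n)$.

\begin{lem}\label{lem:cone}
For $j \geq 1$, every $j$-cycle of rank $\leq r$ in $\R^n$ is the boundary of a chain of
rank $\leq r+1$.
\end{lem}

\begin{proof}
Let $\Pi$ be the prism operator of the homotopy $(x,t) \mapsto tx$.
It raises ranks by at most one.
For a cycle $z$, the difference $z - \partial \Pi z$ is a cycle of constant simplices
at the origin, and so it is the boundary of a chain of constant simplices.
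\end{proof}

\begin{lem}\label{lem:fill}
Let $k \geq 1$, and let $c$ be a $k$-chain in $\R^k$.
If $\partial c \approx 0$, then $c \approx 0$.
\end{lem}

\begin{proof}
Write $\partial c = a + \partial b$ with $a$ of rank $\leq k-2$ and $b$ of rank $\leq k-1$.
The chain $a$ is a cycle, and it is zero if $k = 1$.
So by Lemma~\ref{lem:cone}, we can absorb it into $\partial b$.
Then $c - b$ is a $k$-cycle in $\R^k$, and hence a boundary.
Every chain in $\R^k$ has rank $\leq k$, so $c \approx 0$.
\end{proof}

\begin{lem}\label{lem:affine}
If $c$ is an affine $k$-chain in $\R^n$ with zero current, then $c \approx 0$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k = 0$ being clear.
Discard the simplices of rank $\leq k-1$, and group the others according to the affine
$k$-plane that they span.
Distinct $k$-planes meet in a null set of each, so every group has zero current.
Thus we may assume that $n = k$.
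The current of $\partial c$ is zero, so $\partial c \approx 0$ by induction, and
Lemma~\ref{lem:fill} applies.
\end{proof}

Let $P \subseteq \R^k$ be a compact convex polytope of dimension $k$, and let
$X : P \to \R^n$ be smooth.
We define $[X] \in \Theta_k(\R^n)$ to be the class of $X_* c$, where $c$ is the sum of the
positively oriented simplices of a linear triangulation of $P$.
Extending $X$ smoothly to $\R^k$ and applying Lemma~\ref{lem:affine}, we see that $[X]$ is
independent of the triangulation.
It is therefore additive under subdivisions of $P$.
An affine change of coordinates multiplies it by the sign of the determinant.
In particular, $X \mapsto [X]$ takes concatenation to addition.

\begin{lem}\label{lem:class}\
\begin{enumerate}
\item If $X$ and $Y$ are thinly homotopic membranes, then $[X] = [Y]$.
\item If $X$ is a piecewise analytic membrane, then $[X]$ is represented by an analytic chain.
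\end{enumerate}
\end{lem}

\begin{proof}
For (1), triangulate $I^k \times I$.
A thin homotopy gives a chain of rank $\leq k$ whose boundary represents
$\pm([Y] - [X])$, since the side faces contribute a chain of rank $\leq k-1$.

For (2), write $X = F \circ \phi$ as in Definition~\ref{de:pa}, and let $\tau$ be a closed
$k$-simplex of the triangulation.
The linear homotopy from $\phi|_\tau$ to the identity preserves each face of $\tau$.
Its prism operator therefore shows that $\phi_* \tau \approx \tau$, and so
$[X|_\tau] = [F|_\tau]$.
Now sum over $\tau$.
\end{proof}

\subsection{From chains to homotopies}\label{ss:hurewicz}

The converse of Lemma~\ref{lem:class}(1) is a form of the Hurewicz theorem for $\R^n_{(k)}$.
The Hurewicz theorem is used in a similar way in~\cite{BL} for piecewise linear surfaces,
and in White's work~\cite{W} on maps of least area.
One could appeal here to general results on smooth singular complexes~\cite{Ki},
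but a direct argument is short.

\begin{thm}\label{thm:hurewicz}
Let $k \geq 2$, and let $X$ and $Y$ be $k$-membranes whose boundaries are thinly homotopic
by a map $h$.
If $[X] = [Y]$, then $X$ and $Y$ are thinly homotopic.
The homotopy can be chosen to be constant on each face $E \times I$ on which $h$ is constant.
\end{thm}

\begin{proof}
Let $S$ be the simplicial set of smooth simplices of rank $\leq k$ in $\R^n$.
It has the same $k$-skeleton as the simplicial set of all smooth simplices, which is
contractible by scaling.
So $S$ is $(k-1)$-connected.

Let $K = (\Delta^1)^{k+1}$ be the standard triangulation of $I^{k+1}$.
Together, $X$, $Y$ and $h$ define a map $F : \partial I^{k+1} \to \R^n$ which is smooth on
each facet, and hence a simplicial map $f : \partial K \to S$.
The image $z$ of the fundamental cycle of $\partial K$ represents $\pm([Y] - [X]) = 0$.
So $z = a + \partial b$ with $a$ of rank $\leq k-1$ and $b$ of rank $\leq k$.
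Applying Lemma~\ref{lem:cone} to the cycle $a$, we find that $z$ is a boundary in $S$.
By the Hurewicz theorem, the realization of $f$ is null-homotopic.

It follows that $f$ extends to a map from $K$ to Kan's fibrant replacement
$\Ex^\infty S$; see~\cite[Section~III.4]{GJ}.
As $K$ is finite, the extension lands in $\Ex^m S$ for some $m$.
Its adjoint is a simplicial map $\sd^m K \to S$ which agrees with $f \circ \lambda$ on the
boundary, where $\lambda : \sd^m K \to K$ is the iterated last vertex map.
Concretely, we have a map $G : I^{k+1} \to \R^n$ which is smooth and of rank $\leq k$ on
each closed simplex of $\sd^m K$, and which equals $F \circ \lambda$ on $\partial I^{k+1}$.
Here $\lambda$ is viewed as a piecewise linear map taking each face of $I^{k+1}$ into itself.

Let $\phi$ be the map~\eqref{eq:flatten} for the triangulation $\sd^m K$, and set
$H = G \circ \phi$ and $\psi = \lambda \circ \phi$.
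Both are smooth, $H$ has rank $\leq k$, $\psi$ takes each face into itself, and
$H = F \circ \psi$ on the boundary.
For a proper face $E$ of $I^k$, the map $H|_{E \times I}$ factors through $h|_{E \times I}$,
so it has rank $\leq \dim E$, and it is constant if $h|_{E \times I}$ is.
Thus $H$ is a thin homotopy from $X \circ \psi_0$ to $Y \circ \psi_1$, where $\psi_0$ and
$\psi_1$ are the restrictions of $\psi$ to the bottom and top of the cube.
We finish by attaching a homotopy of the form~\eqref{eq:reparam} at each end.
\end{proof}

\section{Germs and forms at a point}\label{se:germs}

We now construct an invariant of thin chains which is finer than the current.
Fix $n > k \geq 1$, write $\R^n = \R^k \times \R^{n-k}$, and let $\pi : \R^n \to \R^k$ be the
projection.
For $y \in \R^k$, let $\cG_y$ be the set of germs at $y$ of smooth maps $\R^k \to \R^{n-k}$.
For such a map $g$, let $\Gamma_g = (\mathrm{id}, g)$ be the parametrization of its graph.

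\subsection{Forms supported on a germ}

The rank condition enters through the following observation.

\begin{lem}\label{lem:local}
Let $p$ be a smooth map of rank $\leq k$ from an open subset of a Euclidean space or closed
half-space to $\R^n$.
Suppose that $\pi p$ is a submersion at a point $a$, and that the same holds for its
restriction to the boundary if $a$ is a boundary point.
Then there is a unique $g \in \cG_{\pi p(a)}$ such that $p = \Gamma_g \circ \pi p$ near $a$.
Moreover, $g$ is locally constant as $a$ moves in a fibre of $\pi p$.
\end{lem}

We call $g$ the \textbf{sheet} of $p$ at $a$.

\begin{proof}
By the implicit function theorem, a neighbourhood of $a$ has coordinates $(y,t)$,
ranging over the product of a ball and a convex set, in which $\pi p(y,t) = y$.
The vectors $\partial p / \partial y_i$ project to the standard basis of $\R^k$, so they
span the image of the derivative of $p$, and $\pi$ is injective on this image.
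As $\pi(\partial p / \partial t_j) = 0$, we get $\partial p / \partial t_j = 0$ for all $j$.
So $p(y,t) = (y, g(y))$ throughout the neighbourhood, and all of the claims follow.
\end{proof}

For $g \in \cG_y$, the map $t \mapsto \Gamma_g(y+t)$ is a pointed plot of $\R^n_{(k)}$
at $x = \Gamma_g(y)$.
Write $\germ{g}_y \in T^k_x(\R^n_{(k)})$ for the image of $e_1 \wedge \cdots \wedge e_k$ under
this plot.
We regard all of these elements as lying in
\[
  V_y := \bigoplus_{x \in \pi^{-1}(y)} T^k_x(\R^n_{(k)}) .
\]
The next result is the analog of~\cite[Proposition~6.1]{CW} for our space.

\begin{prop}\label{prop:independent}
The elements $\germ{g}_y$ for $g \in \cG_y$ are linearly independent in $V_y$.
\end{prop}

\begin{proof}
Fix $g \in \cG_y$, and let $x = \Gamma_g(y)$.
For a pointed plot $p : (U,0) \to (\R^n_{(k)}, x)$, set
\[
  \omega^g_p =
  \begin{cases}
    (\pi p)^*(dy_1 \wedge \cdots \wedge dy_k)|_0 ,
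      & \text{if $p = \Gamma_g \circ \pi p$ near $0$,} \\
    0 , & \text{otherwise.}
  \end{cases}
\]
We check that this is a form at $x$.
Suppose that $p = q \circ f$.
If $\pi p$ is not a submersion at $0$, then both $\omega^g_p$ and $f^* \omega^g_q$ vanish.
If it is a submersion at $0$, then so is $\pi q$, and $p$ and $q$ have the same sheet at $0$
by the uniqueness in Lemma~\ref{lem:local}.
So the same case of the definition applies to both plots, and $\omega^g_p = f^* \omega^g_q$.

Extend $\omega^g$ by zero to the other summands of $V_y$.
Then $\omega^g(\germ{g'}_y)$ is $1$ if $g' = g$ and is $0$ otherwise.
\end{proof}

\begin{rem}
The form $\omega^g$ is not the value of any differential form on $\R^n_{(k)}$.
Indeed, choose a smooth $w$ with non-zero germ at $y$ which vanishes on a half-space
whose boundary contains $y$.
The pullbacks of a differential form along $\Gamma_g$ and $\Gamma_{g+w}$ agree on the
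interior of the half-space, and hence at $y$.
But $\omega^g$ takes different values on $\germ{g}_y$ and $\germ{g+w}_y$.
\end{rem}

\subsection{Counting sheets}

Say that $y \in \R^k$ is \textbf{generic} for a smooth simplex $\sigma : \Delta^j \to \R^n$ if it
is a regular value of the restriction of $\pi\sigma$ to every open face of $\Delta^j$,
including the interior.
For a face of dimension less than $k$, this says that $y$ is not in its image.
By Sard's theorem, almost every $y$ is generic for all of the simplices in a given chain.

If $j = k$ and $y$ is generic, then $(\pi\sigma)^{-1}(y)$ is a finite subset of the interior
of $\Delta^k$.
We define
\[
  \mu_y(\sigma) = \sum_{a \in (\pi\sigma)^{-1}(y)} \epsilon_a \, \germ{g_a}_y \ \in V_y ,
\]
where $g_a$ is the sheet of $\sigma$ at $a$ and $\epsilon_a$ is the sign of the Jacobian
determinant of $\pi\sigma$ at $a$.
We extend $\mu_y$ linearly to chains for which $y$ is generic.

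\begin{thm}\label{thm:invariant}
If $c$ is a $k$-chain with $c \approx 0$, then $\mu_y(c) = 0$ for almost every $y \in \R^k$.
\end{thm}

\begin{proof}
If $\sigma$ is a $k$-simplex of rank $\leq k-1$, then a generic $y$ is not in the image
of $\pi\sigma$, so $\mu_y(\sigma) = 0$.
It remains to show that $\mu_y(\partial\tau) = 0$ when $\tau$ is a $(k+1)$-simplex of
rank $\leq k$ and $y$ is generic for $\tau$.

The fibre $L = (\pi\tau)^{-1}(y)$ is a compact $1$-manifold.
It misses the faces of codimension at least two and meets the facets transversally,
exactly in $\partial L$.
So $\mu_y(\partial\tau)$ is a sum over the endpoints of the arcs of $L$.
As in the proof that the degree is a homotopy invariant~\cite[\S 5]{M}, the two endpoints
of an arc are counted with opposite signs.
By Lemma~\ref{lem:local}, the sheet of $\tau$ is constant along each arc, and at an endpoint
it equals the sheet of the restriction of $\tau$ to the facet.
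Therefore the terms cancel in pairs.
\end{proof}

Thus each element of $\Theta_k(\R^n)$ determines a function $y \mapsto \mu_y$, up to changes
on a null set.
For example, if $Q \subseteq \R^k$ is a cube and $w : Q \to \R^{n-k}$ is smooth, then
\begin{equation}\label{eq:graph}
  \mu_y([\Gamma_w]) = \germ{w}_y \quad \text{for almost every } y \in Q .
\end{equation}

\section{Four graphs over a Cantor set}\label{se:four}

In this section, we prove Theorem~\ref{th:smooth}.
Let $n > k \geq 2$ and let $Q = [\frac14, \frac34]^k$.
We regard real-valued functions as maps to the first coordinate axis of $\R^{n-k}$.

Fix a smooth function $\chi$ on $I^k$ which is $1$ on $Q$ and $0$ near $\partial I^k$.
For a smooth function $w$ supported in the interior of $Q$, the formula
\[
  Z_w(y) = (\chi(y) \, y, \ w(y))
\]
defines a closed membrane.
It agrees with $\Gamma_w$ on $Q$, and is independent of $w$ outside of $Q$.
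Given two such functions $u$ and $v$, define the closed membrane
\[
  Z(u,v) = Z_{u+v} * \bar{Z}_u * \bar{Z}_v * Z_0 ,
\]
where $*$ is concatenation in the first variable and the bar denotes reflection in that variable.
It depends continuously on $u$ and $v$ in the $C^\infty$ topology.
The contributions from outside of $Q$ cancel, so
\begin{equation}\label{eq:four}
  [Z(u,v)] = [\Gamma_{u+v}|_Q] - [\Gamma_u|_Q] - [\Gamma_v|_Q] + [\Gamma_0|_Q] .
\end{equation}

\begin{prop}\label{prop:four}\
\begin{enumerate}
\item If $\Supp(u) \cap \Supp(v)$ is empty, then $Z(u,v)$ is thinly null-homotopic.
\item If $\Supp(u) \cap \Supp(v)$ has positive measure, then $Z(u,v)$ is not thinly null-homotopic.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), subdivide $Q$ into cubes so small that each misses one of the two supports.
On each small cube, the four terms of~\eqref{eq:four} cancel in pairs.
So $[Z(u,v)] = 0$, and Theorem~\ref{thm:hurewicz} applies with $h = 0$.

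For (2), equations~\eqref{eq:graph} and~\eqref{eq:four} give
\begin{equation}\label{eq:mu-four}
  \mu_y([Z(u,v)]) = \germ{u+v}_y - \germ{u}_y - \germ{v}_y + \germ{0}_y
\end{equation}
for almost every $y \in Q$.
If $y$ is in both supports, then the germ of $u + v$ at $y$ differs from the germs of $u$
and of $v$.
By Proposition~\ref{prop:independent}, the right-hand side of~\eqref{eq:mu-four} is then non-zero.
So $[Z(u,v)] \neq 0$ by Theorem~\ref{thm:invariant}, and the claim follows from
Lemma~\ref{lem:class}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:smooth}]
Let $A \subseteq [\frac13, \frac23]$ be a Cantor set of positive measure, and let
$J_1, J_2, \ldots$ be the bounded components of its complement.
Since $A$ is perfect and nowhere dense, every neighbourhood of a point of $A$ contains
one of these intervals.
For each $i$, choose non-zero smooth functions $a_i$ and $b_i$ with disjoint compact supports
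in $J_i$ and with $C^i$ norms at most $2^{-i}$.
Also choose a non-zero smooth function $\eta$ supported in $(\frac14, \frac34)^{k-1}$.
Set
\[
  u_m(y) = \eta(y_2, \ldots, y_k) \sum_{i \leq m} a_i(y_1)
  \qquad \text{and} \qquad
  v_m(y) = \eta(y_2, \ldots, y_k) \sum_{i \leq m} b_i(y_1) .
\]
These converge in the $C^\infty$ topology to functions $u$ and $v$ with $uv = 0$.
The supports of $u_m$ and $v_m$ are disjoint, while the supports of $u$ and $v$ both contain
the set $A' = A \times \{\eta \neq 0\}$, which has positive measure.
By Proposition~\ref{prop:four}, for each $t > 0$ the membrane $Z(tu, v)$ is not thinly
null-homotopic, but it is the limit of the thinly null-homotopic membranes $Z(tu_m, v_m)$.

Next we prove independence.
Every neighbourhood of a point $y \in A'$ contains points where $u \neq 0 = v$ and points
where $u = 0 \neq v$.
So the germs $tu + v$ for $t > 0$ are distinct from each other, and from all germs of the
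form $t'u$, $v$ or $0$.
By~\eqref{eq:mu-four} and Proposition~\ref{prop:independent}, a non-trivial finite integer
combination of the classes $[Z(tu,v)]$ has $\mu_y \neq 0$ for almost every $y \in A'$.
Hence it is non-zero.

Finally, let $k = 2$.
The holonomy of any smooth $2$-connection is trivial on each $Z(tu_m, v_m)$, by thin
invariance, and so it is trivial on $Z(tu,v)$, by continuity.
The edges of this surface are constant.
In particular, its signature is trivial.
\end{proof}

\begin{rem}
The example is not sensitive to small changes in regularity.
It can be made Gevrey of any order $s > 1$: take $\chi$, $\eta$, $a_i$ and $b_i$ to be Gevrey
of a smaller order, and scale $a_i$ and $b_i$ so that the two series converge in the norm
$\sup_j \| f^{(j)} \|_\infty / (j!)^s$.

Also, $Z(u,v)$ admits no thin null-homotopy which is merely of class $C^2$, or of class $C^2$
on each simplex of a triangulation.
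Indeed, Sard's theorem holds for $C^2$ maps $\R^{k+1} \to \R^k$, so the proof of
Theorem~\ref{thm:invariant} goes through with $V_y$ replaced by the free abelian group on the
germs of continuous maps.
The argument does not apply to $C^1$ or Lipschitz homotopies, and we make no claim about the
coarser equivalence relations that they define.
\end{rem}

\section{Analytic membranes}\label{se:analytic}

In this section, we prove Theorem~\ref{th:analytic}.
The main step is to show that an analytic thin chain is determined by its current.

We use the basic properties of subanalytic sets~\cite{BM} and two deeper results.
The first is the triangulation theorem~\cite{Ha,Hi}: a compact subanalytic set has a finite
subanalytic triangulation whose open simplices are analytic submanifolds, and this can be
chosen so that finitely many given subanalytic subsets are unions of open simplices.
The second is the global smoothing theorem of Bierstone and Parusi\'nski, which we state
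in the compact case.

\begin{thm}[{\cite[Theorem~1.1]{BP}}]\label{thm:BP}
Let $W \subseteq \R^m$ be a compact subanalytic set of dimension $k$.
Then there are a compact analytic $k$-manifold $N$, an analytic map $\varphi : N \to \R^m$ with
image in $W$, and an open subanalytic subset $U$ of $W$ which is a $k$-dimensional manifold,
such that:
\begin{enumerate}
\item $\dim(W \setminus U) < k$, and $B := \varphi^{-1}(W \setminus U)$ is a simple normal
crossings hypersurface in $N$;
\item the preimage of each component $U'$ of $U$ is a non-empty finite union of components of
$N \setminus B$, each mapped isomorphically onto $U'$. \qed
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:param}
Let $G \subseteq \R^m$ be a bounded subanalytic set which is an oriented analytic submanifold
of dimension $k$.
Then there is an analytic $k$-chain with image in $\bar{G}$ whose current is integration over $G$.
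\end{lem}

\begin{proof}
Triangulating $\bar{G}$ compatibly with $G$ and treating the open $k$-simplices of $G$ one at
a time, we may assume that $\bar{G}$ is homeomorphic to a closed simplex with interior $G$.
Apply Theorem~\ref{thm:BP} to $W = \bar{G}$.
Since $U$ is open in $\bar{G}$ and is a manifold without boundary, we have $U \subseteq G$.
Over each of the finitely many components of $U$, choose one component of $N \setminus B$,
and orient it using $\varphi$.
The union $N'$ of the chosen components has a fundamental class in $H_k(N,B;\Z)$.

We claim that this class is represented by an analytic chain.
It is enough to show that the analytic simplices of $N$ compute the singular homology of $N$,
and that those with image in $B$ compute the singular homology of $B$.
Barycentric subdivision and its chain homotopy preserve analytic chains, so analytic homology
has Mayer--Vietoris sequences for open subsets of $N$ and of $B$.
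It also commutes with increasing unions of open subsets.
In a chart where $B$ is a union of coordinate hyperplanes, an open box and its intersection
with $B$ are each empty or star-shaped.
The prism operator shows that for these sets, analytic and singular homology agree.
Since boxes are closed under intersection, the usual Mayer--Vietoris induction gives the
same conclusion for all open subsets of such a chart, and then for $N$ and $B$.
This proves the claim.

Let $q$ be an analytic representative.
The signed number of preimages under $q$ of almost every point of $N \setminus B$ is $1$ on $N'$
and $0$ elsewhere, and $B$ is a null set.
By the change of variables formula, the current of $q$ is integration over $N'$.
So the current of $\varphi_* q$ is integration over $U$, which has full measure in $G$.
\end{proof}

\begin{thm}\label{thm:analytic-chains}
If $c$ is an analytic $k$-chain in $\R^n$ with zero current, then $c \approx 0$.
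\end{thm}

\begin{proof}
We use induction on $k$, for all $n$ at once.
The case $k = 0$ is clear, so let $k \geq 1$.
If $n = k$, then $\partial c \approx 0$ by induction, and the result follows from
Lemma~\ref{lem:fill}.
We will reduce to this case by cutting the simplices into pieces which cancel exactly.

Write $c = \sum_i n_i \sigma_i$.
After discarding the simplices of rank $\leq k-1$, each $\sigma_i$ is an immersion outside of
a null set, by analyticity.
Let $M$ be the disjoint union of the domains $\Delta_i$ of the $\sigma_i$, and let
$f : M \to \R^n$ be the map that they define.
The image $f(M)$ is a compact subanalytic set of dimension $k$.
The images of $\partial M$ and of the points where $f$ is not an immersion form a subanalytic
subset of smaller dimension.
Triangulate $f(M)$ compatibly with this subset, and orient each open $k$-simplex $D$.

Each $D$ is open in $f(M)$, and $f^{-1}(D) \to D$ is a proper local diffeomorphism.
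Since $D$ is simply connected, $f^{-1}(D)$ is a disjoint union of finitely many open
subanalytic sets $P_{D,1}, \ldots, P_{D,r}$, each mapped isomorphically onto $D$.
Say that $P_{D,j}$ lies in $\Delta_{i(D,j)}$, and let $\epsilon_{D,j} = \pm 1$ record whether
$f : P_{D,j} \to D$ preserves orientation.
Evaluating the current of $c$ on forms whose support meets $f(M)$ only in $D$, we find that
\begin{equation}\label{eq:multiplicity}
  \sum_j n_{i(D,j)} \, \epsilon_{D,j} = 0 .
\end{equation}
As $D$ and $j$ vary, the sets $P_{D,j}$ cover $M$ up to a null set.

To parametrize all of the pieces over $D$ simultaneously, consider
\[
  G_D = \{ (x_1, \ldots, x_r) \in P_{D,1} \times \cdots \times P_{D,r}
           \mid f(x_1) = \cdots = f(x_r) \} \subseteq (\R^k)^r .
\]
This is a bounded subanalytic set and an analytic submanifold isomorphic to $D$, from which it
inherits an orientation.
Let $q_D$ be the chain given by Lemma~\ref{lem:param}.
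The current of $\epsilon_{D,j} (\pr_j)_* q_D$ is integration over $P_{D,j}$.
So for each $i$, the case $n = k$ shows that
\begin{equation}\label{eq:cut}
  \Delta_i \approx \sum_{i(D,j) = i} \epsilon_{D,j} \, (\pr_j)_* q_D
\end{equation}
as chains in $\R^k$.
The maps $\sigma_{i(D,j)} \circ \pr_j$ for $j = 1, \ldots, r$ agree on $G_D$, and hence on its closure.
Therefore the chain $c_D := (\sigma_{i(D,j)} \circ \pr_j)_* q_D$ does not depend on $j$.
Pushing~\eqref{eq:cut} forward along a smooth extension of $\sigma_i$ to $\R^k$ and summing,
we obtain
\[
  c \approx \sum_D \Big( \sum_j n_{i(D,j)} \, \epsilon_{D,j} \Big) \, c_D ,
\]
which is zero by~\eqref{eq:multiplicity}.
\end{proof}

To handle the edges of a surface, we need Chen's theorem in a form that produces smooth homotopies.
We use the result of Hambly and Lyons~\cite{HL} (see also~\cite{BGLY}) that a path of bounded
variation with trivial signature factors through a loop in a real tree.
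In particular, such a path is a loop which is null-homotopic in its own image.

\begin{lem}\label{lem:paths}
Two piecewise analytic paths with the same initial point and the same signature are
thinly homotopic.
\end{lem}

\begin{proof}
In the groupoid of thin homotopy classes, each of the two paths is a product of finitely many
non-constant analytic paths.
Triangulate the union of the images so that the endpoints and critical values of these analytic
paths are vertices.
After subdividing further, each factor maps $I$ homeomorphically onto a closed edge and is
an immersion on the interior.

Let $f_1, \ldots, f_r$ be the factors with image a given edge $D$, reversed if necessary so that
they run in the same direction.
Each $f_j^{-1} \circ f_1$ is a subanalytic homeomorphism of $I$ which is analytic on the interior,
so it has convergent Puiseux expansions at $0$ and $1$.
Choose a smooth homeomorphism $\theta$ of $I$ which equals $t^d$ near $0$ and $1 - (1-t)^d$
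near $1$, with $d$ a common denominator of the exponents.
Then every $f_j^{-1} \circ f_1 \circ \theta$ is smooth, so by~\eqref{eq:reparam}, every $f_j$ is
thinly homotopic to the path $e_D := f_1 \circ \theta$.

Thus the two classes are words in the $e_D$ and their inverses.
The first path followed by the reverse of the second has trivial signature, so the paths are
homotopic relative to their endpoints in the finite graph formed by their images.
It follows that the two words have the same reduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:analytic}]
We begin with the second claim.
Let $X$ and $Y$ be piecewise analytic $k$-membranes with thinly homotopic boundaries.
If they are thinly homotopic, then $[X] = [Y]$, so they have the same current.
Conversely, suppose that every polynomial $k$-form has the same integral over both.
By Lemma~\ref{lem:class}(2), $[X] - [Y]$ is represented by an analytic chain, and this chain has
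zero current.
So $[X] = [Y]$ by Theorem~\ref{thm:analytic-chains}, and $X$ and $Y$ are thinly homotopic by
Theorem~\ref{thm:hurewicz}.

For the first claim, recall that the signature is invariant under translation and thin homotopy.
Conversely, let $X$ and $Y$ be piecewise analytic surfaces with the same signature, translated so
that $X(0,0) = Y(0,0) = 0$.
The signature of an edge determines its displacement, so $X$ and $Y$ agree at all four corners.
By Lemma~\ref{lem:paths}, corresponding edges are thinly homotopic.
These four homotopies fix the corners, so $X$ and $Y$ have thinly homotopic boundaries.
By Lemma~\ref{lem:moments}, every polynomial $2$-form has the same integral over $X$ and $Y$,
and the second claim applies.
\end{proof}

\end{document}
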